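\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Bsc}{\mathcal B_{\mathrm{sc}}}
\newcommand{\Ball}{\mathcal B_{\mathrm{all}}}

\title{On the computability of tile invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The tile counting group of a finite set of polyominoes records the linear relations between the numbers of tiles of each shape which hold in all tilings of a region. We prove that no algorithm computes it. For simply connected regions, it is undecidable even whether the area is the only invariant, or whether all invariants come from colourings. The proof identifies the tile counting group, for a large class of tile sets, with the second homology of Conway's tiling group. We also show that the local move property is undecidable, and more precisely $\Sigma^0_2$-complete.
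\end{abstract}

\bigskip
\noindent\textbf{Mathematics Subject Classification}. \emph{Primary: 52C20 (Tilings in two dimensions); Secondary: 05B45 (Tessellation and tiling problems), 20F10 (Decision problems in group theory), 20J05 (Homological methods in group theory).}

\tableofcontents

\section{Introduction}

The classical way to show that a region cannot be tiled is to colour its cells and count. Conway and Lagarias \cite{CL} found a finer method, which reads the boundary of the region in a group presented by the boundaries of the tiles, and Thurston \cite{Thurston} gave it a geometric form. The method also gives information on regions which can be tiled. In the examples of \cite{CL}, a certain difference between numbers of tiles takes the same value in all tilings of a simply connected region, and no colouring accounts for this.

Pak \cite{Pak00,Pak03} collected all identities of this kind in one object. For a tile set $T$ and a family $\mathcal B$ of regions, the \emph{tile counting group} $\G(T,\mathcal B)$ is the abelian group generated by the tiles, in which two tilings of the same region of $\mathcal B$ have the same sum. The two main families are $\Bsc$, the simply connected regions, and $\Ball$, all finite regions. The group has been determined for particular tile sets, notably ribbon tiles \cite{Pak00,MP}. A common way to obtain a full list of relations is to prove that finitely many local moves connect all tilings, as Sheffield did for ribbon tiles \cite{Sheffield}.

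The algorithmic side of the subject is taken up in Pak's survey \cite{Pak03}. The relations of $\G(T,\mathcal B)$ can be enumerated, and finitely many of them suffice, but the definition gives no way of knowing when the list is complete. To our knowledge, it has remained open whether this group can be computed from $T$, and whether the local move property can be decided. We answer both questions in the negative.

Our main result transfers the second homology of finitely presented groups to tilings. Recall that a group is perfect when its abelianization is trivial.

\begin{theorem}\label{thm.realization}
There is an algorithm which, given a finite presentation of a perfect group $P$, produces a tile set $T_P$ such that
\[\G(T_P,\Bsc)\cong \Z\oplus H_2(P).\]
The tile homotopy group of $T_P$ is isomorphic to $P^n$ for some $n\ge2$, and every colouring invariant of $T_P$ is a multiple of the area. The number of tiles is bounded in terms of the numbers of generators and relators of the presentation.
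\end{theorem}

For every tile set, the boundary word argument maps $\G(T,\Bsc)$ onto the second homology of the tiling group. This half is not new: it follows from \cite{CL}, and Hitchman \cite{Hitchman} has developed the topological view of tile invariants to which it belongs (see also \cite{Reid}). The difficulty lies in the other direction. An identity between relators uses tiles with both signs, which overlap freely, whereas a relation in $\G(T,\Bsc)$ requires actual tilings. We show that the two notions agree for a class of tile sets that we call reversible (Proposition \ref{prop.iso}). These sets contain a horizontal and a vertical bar, whose group was used by C.~Kenyon and R.~Kenyon \cite{KK}, and the bars provide the room needed to separate the other tiles.

Gordon \cite{Gordon} proved that the second homology of a finitely presented group is not computable. Combining Theorem \ref{thm.realization} with an argument of the same type, we get the following.

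\begin{theorem}\label{thm.undecidable}
Let $A$ be an infinite finitely generated abelian group and let $r\ge1$. Then $A$ is the tile counting group, over $\Bsc$, of some tile set. Moreover, each of the following properties of a tile set $T$ is undecidable, and remains so for tile sets of some bounded cardinality:
\begin{enumerate}
\item $\G(T,\Bsc)$ is isomorphic to $A$;
\item $\G(T,\Bsc)$ has rank at most $r$;
\item every invariant of $T$ over $\Bsc$ is a multiple of the area;
\item every invariant of $T$ over $\Bsc$ is a colouring invariant;
\item the tile homotopy group of $T$ is trivial.
\end{enumerate}
\end{theorem}

The boundary word argument does not apply to regions with holes. We treat them by a second, more elementary construction, which also settles the question on local moves.

\begin{theorem}\label{thm.moves}
Let $\mathcal B$ be either $\Bsc$ or $\Ball$. It is undecidable whether $\G(T,\mathcal B)$ has rank $|T|$. The set of tile sets with the local move property over $\mathcal B$ is $\Sigma^0_2$-complete.
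\end{theorem}

The closest undecidability results concern the existence and uniqueness of tilings. Yang \cite{Yang} proved that one cannot decide whether a tile set tiles some rectangle. Beauquier and Nivat \cite{BN} proved that one cannot decide whether a set of polyominoes is a code, that is, whether it tiles every region in at most one way. The proof of Theorem \ref{thm.moves} follows this line of work, in which a computation is simulated by rigidly interlocking tiles. Theorem \ref{thm.undecidable} calls for a different method, since in the positive instances every invariant other than the area has to disappear.

Section \ref{sec.background} fixes the definitions. Reversible tile sets are studied in Section \ref{sec.reversible}. Theorems \ref{thm.realization}, \ref{thm.undecidable} and \ref{thm.moves} are proved in Sections \ref{sec.realization}, \ref{sec.undecidable} and \ref{sec.moves} respectively.

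\section{Background}\label{sec.background}

\subsection{Tilings and invariants}

A \textbf{cell} is a unit square of the grid $\Z^2$, named after its lower left corner. A \textbf{region} is a finite nonempty set of cells. It is \textbf{simply connected} when the union of its cells is homeomorphic to a closed disc. A \textbf{tile} is a simply connected region considered up to translation, and a \textbf{tile set} is a finite nonempty set of tiles. A \textbf{tiling} of a region by a tile set $T$ is a partition of the region into translates of tiles of $T$. Its \textbf{count} is the vector of $\Z^T$ which lists how many times each tile is used.

\begin{definition}
For a family $\mathcal B$ of regions, the \textbf{tile counting group} $\G(T,\mathcal B)$ is the quotient of $\Z^T$ by the subgroup generated by the differences between the counts of two tilings of the same region of $\mathcal B$. We denote by $[\tau]$ the class of a tile $\tau$.
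\end{definition}

An \textbf{invariant} of $T$ over $\mathcal B$ is a homomorphism $\nu$ from $\G(T,\mathcal B)$ to an abelian group $C$. It is a \textbf{colouring invariant} when there is a map $f:\Z^2\to C$ whose sum over every translate of every $\tau\in T$ is $\nu([\tau])$. It is a \textbf{multiple of the area} when $f$ can be chosen constant.

The set $T$ has the \textbf{local move property} over $\mathcal B$ when there is a finite list of regions such that any two tilings of any region of $\mathcal B$ are linked by a sequence of moves. Here a move removes some tiles whose union is a translate of a region of the list, and tiles this union in another way.

\subsection{Group homology}

All homology has integer coefficients. We use the following standard facts, for which we refer to \cite{Brown}.
\begin{itemize}
\item If $F$ is free and $N$ is a normal subgroup contained in $[F,F]$, then $H_2(F/N)\cong N/[F,N]$ (Hopf's formula).
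\item If $P$ and $Q$ are perfect, then $H_2(P\times Q)$ and $H_2(P*Q)$ are both naturally isomorphic to $H_2(P)\oplus H_2(Q)$.
\item An amalgamated product has a Mayer--Vietoris sequence, and an extension has a Lyndon--Hochschild--Serre spectral sequence.
\end{itemize}

\subsection{The tiling group}

Let $F$ be the free group on $x$ and $y$, read as unit steps to the right and upwards. The counterclockwise boundary of a simply connected region $R$ spells an element $\partial R$ of $[F,F]$, well defined up to conjugacy.

\begin{definition}
Let $N_T$ be the normal subgroup of $F$ generated by the words $\partial\tau$, $\tau\in T$. The \textbf{tiling group} of $T$ is $\Gamma_T=F/N_T$. Its commutator subgroup $[F,F]/N_T$ is the \textbf{tile homotopy group} of $T$.
\end{definition}

\begin{lemma}\label{lem.surjection}
There is a surjective homomorphism
\[\theta:\G(T,\Bsc)\to N_T/[F,N_T]\cong H_2(\Gamma_T)\]
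which sends each $[\tau]$ to the class of $\partial\tau$.
\end{lemma}

\begin{proof}
The group $N_T/[F,N_T]$ is abelian, and conjugation by $F$ acts trivially on it. It is therefore generated by the classes of the words $\partial\tau$. If a simply connected region $R$ is tiled by translates of $\tau_1,\ldots,\tau_k$, then $\partial R$ is a product, in some order, of one conjugate of each $\partial\tau_i$ \cite{CL}. The sum of the classes of the $\partial\tau_i$ is thus the class of $\partial R$, which does not depend on the tiling.
\end{proof}

\begin{lemma}\label{lem.colouring}
If the tile homotopy group of $T$ is perfect, then the areas of the tiles have greatest common divisor $1$, and every colouring invariant of $T$ is a multiple of the area.
\end{lemma}

\begin{proof}
The group $[F,F]$ is the fundamental group of the grid graph. Winding numbers identify its abelianization with the free abelian group on the cells, and the conjugates of $\partial\tau$ with the indicator functions of the translates of $\tau$. By hypothesis these functions generate the whole group. In particular the indicator function of one cell is an integer combination $\sum_i k_i\mathbf 1_{\tau_i+p_i}$ of translated tiles. Summing over all cells gives the first claim. If $f$ defines a colouring invariant $\nu$, translating this identity shows that the value of $f$ at any cell is $\sum_i k_i\nu([\tau_i])$.
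\end{proof}

\section{Reversible tile sets}\label{sec.reversible}

In this section we give a condition under which $\theta$ is an isomorphism. We work with tiles bounded by two monotone paths, so that tilings can be produced by rewriting words.

\subsection{Staircase tiles and derivations}

A \textbf{positive word} is a word in the letters $x,y$, without inverses. We identify it with the path that it traces from the origin. Its \textbf{endpoint} is $(a,b)$, where $a$ and $b$ are the numbers of occurrences of $x$ and $y$.

\begin{definition}
Let $u,v$ be positive words with the same endpoint. Assume that $u$ begins with $x$, that $v$ begins with $y$, and that the two paths meet only at their ends. The region between them is simply connected, with boundary word $uv^{-1}$. We call it a \textbf{staircase} and denote it by $S(u,v)$.
\end{definition}

The \textbf{bars} of length $n$ are the staircases $S(x^ny,yx^n)$ and $S(xy^n,y^nx)$.

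\medskip
\textit{In the rest of this section, $n\ge 2$ is fixed, $T$ is a set of staircases containing the two bars of length $n$, and $\G=\G(T,\Bsc)$. The letters $\ell,\ell'$ denote nonnegative multiples of $n$.}
\medskip

A \textbf{step} replaces a positive word $puq$ by $pvq$, where $S(u,v)\in T$. A \textbf{derivation} is a finite, possibly empty, sequence of steps. We write $U\to V$ when there is a derivation from $U$ to $V$. A step preserves the endpoint, and adds one translate of $S(u,v)$ to the set of cells lying below the path. Hence a derivation from $U$ to $V$ gives a tiling of the set of cells between $U$ and $V$. Using only bars, we have for every positive word $W$:
\begin{equation}\label{eq.bars}
x^\ell W\to Wx^\ell \qquad\text{and}\qquad Wy^\ell\to y^\ell W .
\end{equation}

\begin{notation}
For a positive word $U$, we set $U^-_\ell=x^\ell Uy^\ell$ and $U^+_\ell=y^\ell Ux^\ell$.
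\end{notation}

By \eqref{eq.bars}, we have $U^-_\ell\to U^+_\ell$. Suppose that $U$ and $V$ have the same endpoint $(a,b)$ and that $\ell>a+b$. The middle part of $U_\ell^-$ lies in $[\ell,\ell+a]\times[0,b]$, and that of $V_\ell^+$ lies in $[0,a]\times[\ell,\ell+b]$. The remaining parts run along four different sides of the rectangle $[0,\ell+a]\times[0,\ell+b]$. It follows that $U^-_\ell$ and $V^+_\ell$ bound a staircase.

\begin{lemma}\label{lem.welldefined}
The counts of any two derivations from $U$ to $V$ have the same class in $\G$.
\end{lemma}

\begin{proof}
Take $\ell$ larger than the length of $U$. Each of the two derivations gives one from $U^-_\ell$ to $V^-_\ell$ with the same count. Follow both by the same derivation from $V^-_\ell$ to $V^+_\ell$. This gives two tilings of the simply connected region $S(U_\ell^-,V_\ell^+)$, and the difference between the counts has not changed.
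\end{proof}

We denote this class by $[U\to V]$. It is additive under composition of derivations, and $[pUq\to pVq]=[U\to V]$ whenever $U\to V$. We also set
\[\beta_\ell(U)=[U^-_\ell\to U^+_\ell].\]
This element depends only on $\ell$ and on the endpoint $(a,b)$ of $U$. Indeed, moving $x^\ell$ across $Uy^\ell$ and then $y^\ell$ across $U$ uses $(b+\ell)\ell/n$ horizontal bars and $a\ell/n$ vertical bars.

\subsection{Padded derivations}

A derivation only moves a path upwards. After padding by bars, it can also imitate a move downwards.

\begin{definition}
For $\alpha\in\G$, we write $U\leadsto_\alpha V$ when there is some $\ell$ such that
\[U_\ell^-\to V_\ell^+\qquad\text{and}\qquad [U_\ell^-\to V_\ell^+]=\alpha+\beta_\ell(U).\]
We write $U\leadsto V$ when this holds for some $\alpha$.
\end{definition}

\begin{lemma}\label{lem.calculus}
For all positive words $U,V,W,p,q$:
\begin{enumerate}[label=(\roman*)]
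\item if $U\to V$, then $U\leadsto_{[U\to V]}V$;
\item if $U\leadsto_\alpha U$, then $\alpha=0$;
\item if $U\leadsto_\alpha V$ and $V\leadsto_{\alpha'}W$, then $U\leadsto_{\alpha+\alpha'}W$;
\item if $U\leadsto_\alpha V$, then $pUq\leadsto_\alpha pVq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) is the case $\ell=0$ of the definition. Point (ii) follows from the definition of $\beta_\ell$.

\textbf{(iii)} Let $\ell$ and $\ell'$ be the paddings in the two hypotheses. Using the first hypothesis, then \eqref{eq.bars}, then the second hypothesis, we get
\[
U^-_{\ell+\ell'}=x^{\ell'}U^-_\ell y^{\ell'}
\;\to\; x^{\ell'}y^{\ell}Vx^{\ell}y^{\ell'}
\;\to\; y^{\ell}V^-_{\ell'}x^{\ell}
\;\to\; y^{\ell}W^+_{\ell'}x^{\ell}=W^+_{\ell+\ell'} .
\]
The class $\kappa$ of the middle arrow depends only on $\ell$ and $\ell'$. Since $U$ and $V$ have the same endpoint, the class of the whole derivation is
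\[\alpha+\alpha'+\beta_\ell(U)+\kappa+\beta_{\ell'}(U).\]
The same computation with $V=W=U$ and $\alpha=\alpha'=0$ shows that the last three terms add up to $\beta_{\ell+\ell'}(U)$.

\textbf{(iv)} In the same way,
\[
(pUq)^-_\ell\;\to\; p\,U^-_\ell\, q\;\to\; p\,V^+_\ell\, q\;\to\;(pVq)^+_\ell .
\]
The first and third arrows move $x^\ell$ and $y^\ell$ across $p$ and $q$, so the sum $\kappa'$ of their classes depends only on $p,q,\ell$. The total class is $\alpha+\beta_\ell(U)+\kappa'$. Taking $V=U$ and $\alpha=0$ shows that $\beta_\ell(U)+\kappa'=\beta_\ell(pUq)$.
\end{proof}

\begin{definition}
A tile $S(u,v)$ of $T$ is \textbf{reversible} when $v\leadsto u$. The set $T$ is reversible when all its tiles are.
\end{definition}

If $\tau=S(u,v)$ is reversible, then points (i) to (iii) force $v\leadsto_{-[\tau]}u$.

\begin{lemma}\label{lem.pairs}
The two bars are reversible. If $T$ contains both $S(U^-_\ell,V^+_\ell)$ and $S(V^-_\ell,U^+_\ell)$, then these two tiles are reversible.
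\end{lemma}

\begin{proof}
By \eqref{eq.bars},
\begin{align*}
(yx^n)^-_n&=(x^nyx^n)\,y^n\to y^n\,(x^nyx^n)=(x^ny)^+_n,\\
(y^nx)^-_n&=x^n\,(y^nxy^n)\to (y^nxy^n)\,x^n=(xy^n)^+_n .
\end{align*}
This proves the first claim. For every $W$ there is a derivation from $W^-_\ell$ to $W^+_\ell$ which uses only bars. Reversing its steps one by one, points (iii) and (iv) give $W^+_\ell\leadsto W^-_\ell$. Therefore
\[V^+_\ell\leadsto V^-_\ell\to U^+_\ell\leadsto U^-_\ell,\]
and the first tile is reversible. The second one is symmetric.
\end{proof}

\subsection{The tile counting group of a reversible set}

\begin{proposition}\label{prop.iso}
If $T$ is reversible, then $\theta:\G\to H_2(\Gamma_T)$ is an isomorphism.
\end{proposition}

\begin{proof}
We construct an inverse of $\theta$ from an action of $F$, by a variant of Ore's construction of fractions.

\paragraph*{(i) A monoid.} Let $M$ be the quotient of the monoid $\{x,y\}^*\times\G$ by the congruence generated by
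\[(u,0)\equiv(v,[\tau])\qquad\text{for all }\tau=S(u,v)\in T.\]
We write $U$ for the class of $(U,0)$, and $t^\alpha$ for the class of the pair formed by the empty word and $\alpha$. The elements $t^\alpha$ are central and invertible. The endpoint of an element of $M$ is well defined.

Two pairs are congruent when they are linked by a chain of replacements of $(puq,\alpha)$ by $(pvq,\alpha+[\tau])$ and of the opposite replacements. By reversibility and Lemma \ref{lem.calculus}, the relation $(U,\alpha)\equiv(V,\alpha')$ thus implies $U\leadsto_{\alpha'-\alpha}V$. In particular, by point (ii) of that lemma,
\begin{equation}\label{eq.faithful}
t^\alpha U=U\text{ in }M\quad\Longrightarrow\quad\alpha=0 .
\end{equation}

Set $z=x^ny^n$, and let $\eta$ and $\eta'$ be the classes in $\G$ of the horizontal and vertical bars. The bar relations give $zy=t^\eta yz$ and $zx=t^{-\eta'}xz$. Hence, for $m\in M$ with endpoint $(a,b)$,
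\begin{equation}\label{eq.normal}
zm=t^{\lambda(m)}mz,\qquad\text{where }\lambda(m)=b\eta-a\eta' .
\end{equation}

\paragraph*{(ii) An action by bijections.} Let $E$ be the direct limit of the sequence $M\to M\to\cdots$ in which every map is right multiplication by $z$. Its elements are represented by pairs $(m,k)$ with $m\in M$ and $k\ge0$, where $(m,k)$ is identified with $(mz,k+1)$. Two pairs $(m,k)$ and $(m',k)$ represent the same element exactly when $mz^j=m'z^j$ for some $j$. The monoid $M$ acts on $E$ by left multiplication.

The action of $z$ is surjective, since \eqref{eq.normal} gives
\[(m,k)=(mz,k+1)=z\cdot(t^{-\lambda(m)}m,k+1).\]
To see that it is injective, represent two elements with the same $k$ and suppose that $zmz^j=zm'z^j$. Then $m$ and $m'$ have the same endpoint, so $\lambda(m)=\lambda(m')$, and \eqref{eq.normal} gives $mz^{j+1}=m'z^{j+1}$.

The elements $x^ny^n$ and $y^nx^n$ differ by an invertible factor, so both act bijectively. Each of the letters $x,y$ begins one of these words and ends the other. Its action is therefore both surjective and injective.

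\paragraph*{(iii) The inverse of $\theta$.} We have obtained an action of $F$ on $E$. It commutes with the action of $\G$ by the elements $t^\alpha$. The latter is faithful: if $t^\alpha$ fixes $(1,0)$, then $t^\alpha z^j=z^j$ for some $j$, and $\alpha=0$ by \eqref{eq.faithful}.

For $\tau=S(u,v)\in T$, the word $\partial\tau=uv^{-1}$ acts as $t^{[\tau]}$, and so do all its conjugates. Thus every element of $N_T$ acts as $t^\alpha$ for a unique $\alpha$. This defines a homomorphism $N_T\to\G$ which vanishes on $[F,N_T]$ and sends $\partial\tau$ to $[\tau]$. It induces the inverse of $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm.realization}}\label{sec.realization}

We first realize a class of two-generator groups as tiling groups of reversible sets. We then build a group of this class from any finitely presented perfect group.

\subsection{From presentations to tiles}

\begin{proposition}\label{prop.tiles}
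Let $\Gamma=\langle x,y\mid r_1,\ldots,r_k\rangle$ have abelianization $\Z^2$, and let $n\ge2$ be such that $x^n$ and $y^n$ are central in $\Gamma$. From these data one can compute a set $T$ of at most $2k+2$ tiles such that $\Gamma_T=\Gamma$ and $\G(T,\Bsc)\cong H_2(\Gamma)$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the tiling group of the two bars of length $n$. It is the quotient of $F$ obtained by making $x^n$ and $y^n$ central, so $\Gamma$ is the quotient of $\Gamma_0$ by $r_1,\ldots,r_k$.

Let $r$ be one of these relators. As the abelianization of $\Gamma$ is $\Z^2$, the word $r$ contains the same number $i$ of letters $x$ and $x^{-1}$, and the same number $j$ of letters $y$ and $y^{-1}$. Let $U$ be the positive word obtained from $r$ by replacing each $x^{-1}$ by $x^{n-1}$ and each $y^{-1}$ by $y^{n-1}$. Let $V=x^{ni}y^{nj}$. These two words have the same endpoint, and $UV^{-1}=r$ in $\Gamma_0$. Choose a multiple $\ell$ of $n$ larger than their length, and associate with $r$ the two staircases
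\[S(U^-_\ell,V^+_\ell)\qquad\text{and}\qquad S(V^-_\ell,U^+_\ell).\]
Since $x^\ell$ and $y^\ell$ are central in $\Gamma_0$, the boundary words of these tiles are equal in $\Gamma_0$ to $r$ and $r^{-1}$ respectively.

Let $T$ consist of the two bars and of the tiles associated with $r_1,\ldots,r_k$. Then $\Gamma_T=\Gamma$. The set $T$ is reversible by Lemma \ref{lem.pairs}, and Proposition \ref{prop.iso} applies.
\end{proof}

\subsection{A two-generator group}

The following construction adapts the embedding technique of B.~H.~Neumann and H.~Neumann \cite{NN}. Let $P$ be a perfect group with generators $p_1,\ldots,p_s$, where $s\ge1$. We set
\[(q_1,\ldots,q_{2s})=(p_1,p_1^{-1},\ldots,p_s,p_s^{-1})\qquad\text{and}\qquad n=2^{2s+1}.\]
The differences $2^i-2^j$, for $i\ne j$ in $\{1,\ldots,2s\}$, are nonzero and pairwise distinct modulo $n$.

Let $B$ be the group of maps from $\Z/n\Z$ to $P$, and let $\sigma$ be the automorphism of $B$ given by $(\sigma f)(k)=f(k+1)$. We define
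\[\Gamma(P)=B\rtimes\Z^2,\]
where both elements $a,b$ of the standard basis of $\Z^2$ act by $\sigma$. Let $g\in B$ take the value $q_i$ at $2^i$ for $1\le i\le 2s$, and the value $1$ elsewhere.

\begin{lemma}\label{lem.generators}
The elements $x=a$ and $y=gb$ generate $\Gamma(P)$, and $x^n$ and $y^n$ are central.
\end{lemma}

\begin{proof}
The elements $a^n$, $b^n$ and $c=ba^{-1}$ are central. We have
\[y^n=g\,(\sigma g)\cdots(\sigma^{n-1}g)\,b^n .\]
Every coordinate of $g(\sigma g)\cdots(\sigma^{n-1}g)$ is a conjugate of $q_1\cdots q_{2s}=1$. Hence $y^n=b^n$.

Let $H$ be the subgroup generated by $x$ and $y$. It contains $yx^{-1}=gc$. Conjugating by powers of $x$, it contains $g_ic$, where $g_i=\sigma^{2^i}g$. We have $g_i(0)=q_i$, and the support of $g_i$ is contained in $\{2^l-2^i:1\le l\le 2s\}$. For $i\neq j$ these two sets meet only at $0$. The commutator $[g_ic,g_jc]=[g_i,g_j]$ is therefore the map with value $[q_i,q_j]$ at $0$ and value $1$ elsewhere.

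Identify $P$ with the subgroup of maps supported at $0$. The subgroup $H\cap P$ is normalized by each $g_ic$, which acts on $P$ as conjugation by $q_i$. It is thus normal in $P$. As it contains the commutators of the generators, it contains $[P,P]=P$. Conjugating by powers of $x$ gives $B\subset H$, and then $b=g^{-1}y\in H$.
\end{proof}

\begin{lemma}\label{lem.homology}
The commutator subgroup of $\Gamma(P)$ is $B$, and $H_2(\Gamma(P))\cong\Z\oplus H_2(P)$.
\end{lemma}

\begin{proof}
The first claim holds because $B$ is perfect and $\Gamma(P)/B$ is abelian. For the second, consider the spectral sequence $E^2_{i,j}=H_i(\Z^2;H_j(B))$. Its row $j=1$ vanishes, and so does $E^2_{3,0}=H_3(\Z^2)$. We get an exact sequence
\[0\to H_2(B)_{\Z^2}\to H_2(\Gamma(P))\to H_2(\Z^2)\to0,\]
which splits since $H_2(\Z^2)\cong\Z$. The group $H_2(B)$ is the sum of $n$ copies of $H_2(P)$, which $\sigma$ permutes cyclically. Its group of coinvariants is therefore $H_2(P)$.
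\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm.realization}]
The group $\Gamma(P)$ has a presentation with generators $p_1,\ldots,p_s,a,b$, whose relators are those of $P$ together with
\[[a,b],\qquad [ba^{-1},p_i],\qquad [a^n,p_i],\qquad [p_i,a^kp_ja^{-k}]\quad(0<k<n).\]
In this presentation $x$ and $y$ are explicit words. By Lemma \ref{lem.generators}, each generator is equal to some word in $x$ and $y$, and such words can be found by enumerating the consequences of the relators. Tietze transformations then give a presentation on the generators $x,y$ with two more relators.

By Lemmas \ref{lem.generators} and \ref{lem.homology}, Proposition \ref{prop.tiles} applies to this presentation. Let $T_P$ be the resulting tile set. Its tile counting group is $\Z\oplus H_2(P)$ and its tile homotopy group is $B\cong P^n$. The claim on colouring invariants follows from Lemma \ref{lem.colouring}. Finally, the number of relators above, and hence the bound on $|T_P|$, depends only on the numbers of generators and relators of $P$.
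\end{proof}

\section{Proof of Theorem \ref{thm.undecidable}}\label{sec.undecidable}

We use the Adian--Rabin theorem in the following form: there is a computable sequence of finite presentations, with bounded numbers of generators and relators, for which it is undecidable whether the presented group is trivial. This is what Rabin's construction gives when applied to the words of one fixed group with unsolvable word problem (see \cite{Rabin} or \cite[Section IV.4]{LS}). Abelianizations are computable, so after discarding the presentations of non-perfect groups we may assume that all the groups of the sequence are perfect.

\begin{notation}
Let $Q$ be a finitely presented perfect group with generators $p_1,\ldots,p_s$. In the free product $K=Q*Q'$ of two copies of $Q$, let $w=p_1p_1'\,p_2p_2'\cdots p_sp_s'$. We denote by $Q^\sharp$ the group obtained from the free product of two copies of $K$ by identifying the two copies of $w$.
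\end{notation}

\begin{lemma}\label{lem.sharp}
The group $Q^\sharp$ is perfect. It is trivial when $Q$ is trivial. Otherwise $H_2(Q^\sharp)\cong H_2(Q)^4\oplus\Z$.
\end{lemma}

\begin{proof}
The first two claims hold because $Q^\sharp$ is generated by four homomorphic images of $Q$. Assume that $Q$ is nontrivial. Deleting from $w$ the pairs $p_ip_i'$ for which $p_i=1$ leaves a cyclically reduced word of length at least two in $Q*Q'$. Hence $w$ has infinite order, and $Q^\sharp$ is an amalgamated product $K*_{\Z}K$. Since $H_2(\Z)=0$ and $H_1(K)=0$, the Mayer--Vietoris sequence reads
\[0\to H_2(K)\oplus H_2(K)\to H_2(Q^\sharp)\to\Z\to0 .\qedhere\]
\end{proof}

\begin{lemma}\label{lem.anygroup}
Every finitely generated abelian group is the second homology group of a finitely presented perfect group.
\end{lemma}

\begin{proof}
By taking direct products, it is enough to treat nontrivial cyclic groups. For $m\ge2$ and a prime $q>9$ with $q\equiv1\pmod m$, the simple group $\mathrm{PSL}_m(\mathbb F_q)$ has second homology $\Z/m\Z$. The group $Q=\mathrm{SL}_2(\mathbb F_5)$ is perfect and has trivial second homology (see \cite{Karpilovsky} for both facts). By Lemma \ref{lem.sharp}, $H_2(Q^\sharp)\cong\Z$.
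\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm.undecidable}]
Write $A\cong\Z\oplus A_0$, and fix a finitely presented perfect group $P_0$ with $H_2(P_0)\cong A_0$. By Theorem \ref{thm.realization}, $\G(T_{P_0},\Bsc)\cong A$.

Let $Q$ run through the Adian--Rabin sequence. The tile set $T_{P_0\times Q^\sharp}$ is computable from the presentation of $Q$ and has bounded cardinality. Its tile counting group is $A\oplus H_2(Q^\sharp)$. By Lemma \ref{lem.sharp}, this is $A$ when $Q$ is trivial, and has larger rank than $A$ otherwise. Hence property 1 is undecidable. Taking $A=\Z^r$ gives the same conclusion for property 2.

For the other properties, consider $T=T_{Q^\sharp}$. If $Q$ is trivial, the tile homotopy group of $T$ is trivial and $\G(T,\Bsc)\cong\Z$. The area maps this group onto $\Z$ by Lemma \ref{lem.colouring}, so it is an isomorphism. Properties 3, 4 and 5 then hold. If $Q$ is nontrivial, so is $Q^\sharp$, and property 5 fails. Moreover $\G(T,\Bsc)$ has rank at least two, so some integer-valued invariant is not a multiple of the area. By Theorem \ref{thm.realization} it is not a colouring invariant either, and properties 3 and 4 fail.
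\end{proof}

The construction also shows that the Conway--Lagarias test can be impossible to carry out for a single tile set.

\begin{corollary}
There is a tile set $T$ for which no algorithm decides, given a simply connected region $R$, whether $\partial R$ is trivial in $\Gamma_T$.
\end{corollary}

\begin{proof}
Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}. Hence there is a finitely presented perfect group $P$ with unsolvable word problem. Take $T=T_P$. Then $\Gamma_T$ contains $P$ and has unsolvable word problem. A word outside $[F,F]$ is nontrivial in $\Gamma_T$. From a word in $[F,F]$, the procedure in the proof of Proposition \ref{prop.tiles} computes a staircase whose boundary word is equal to it in $\Gamma_T$. An algorithm as in the statement would therefore solve the word problem.
\end{proof}

\section{Proof of Theorem \ref{thm.moves}}\label{sec.moves}

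We construct a tile set for which the only freedom in a tiling is the choice of one bit for each complete halting computation that it contains.

\subsection{From Wang tiles to polyominoes}

A \textbf{Wang tile} is a unit square with a colour on each side. A \textbf{Wang tiling} of a finite set $D\subset\Z^2$ places a Wang tile on each site of $D$, so that adjacent tiles have the same colour on their common side. Its \textbf{boundary colours} are the colours of the sides which are not shared.

The encoding of colours by bumps and dents goes back to Golomb \cite{Golomb}. We give the details because we need to control the tilings of arbitrary regions. Number the colours from $1$ to $m$, and set $L=20m$ and $\Lambda=\{0,\ldots,L-1\}^2$. With a Wang tile whose left, right, bottom and top colours are $l,r,b,t$, we associate the tile obtained from $\Lambda$ by
\begin{itemize}
\item removing the four \textbf{dents} $(0,10m\pm l)$ and $(10m\pm b,0)$;
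\item adding the four \textbf{bumps} $(L,10m\pm r)$ and $(10m\pm t,L)$.
\end{itemize}
The translate of this tile by $p$ is said to have \textbf{position} $p$ and \textbf{square} $\Lambda+p$. Two positions are \textbf{neighbours} when they differ by $\pm(L,0)$ or $\pm(0,L)$.

\begin{lemma}\label{lem.encoding}
In a tiling by such tiles, tiles at neighbouring positions have matching colours. Two tilings of the same region have the same set of positions, and the same colour on every side which does not face a neighbouring position.
\end{lemma}

\begin{proof}
\textbf{(i) The squares of a tiling are disjoint.} Suppose that the squares of two tiles, at $p$ and $q$, intersect. Then $\Lambda+q$ contains a corner cell $c$ of $\Lambda+p$. This cell belongs to the first tile, so it is a dent of the second. The two cells next to $c$ along that side of $\Lambda+q$ belong to the second tile. One of them lies in $\Lambda+p$ next to a corner, so it also belongs to the first tile. This is impossible.

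\textbf{(ii) A bump lying in a square comes from a matching neighbour.} Suppose that a right bump $c$ of the tile at $p$ lies in $\Lambda+q$. The cell to the left of $c$ is in $\Lambda+p$, so $c$ is in the left column of $\Lambda+q$, and it must be a left dent there. Thus $q=p+(L,\delta)$ with $|\delta|\le2m$. The other right bump then also lies in this column, and it must be the other left dent. Both pairs are symmetric about height $10m$ in their own tile, so $\delta=0$ and the colours agree. Top bumps are treated in the same way. This proves the first claim of the lemma.

We also note that if $c$ is a bump of the tile at $q$, then
\begin{equation}\label{eq.bump}
c-(i,j)\in\Lambda+q\qquad\text{for all }i,j\in\{1,2\}.
\end{equation}
By (i), two adjacent bumps of a tiling would then belong to the same tile. Since no tile has two adjacent bumps, no tiling has either.

\textbf{(iii) The region determines the positions.} Let $\Pi\neq\Pi'$ be the sets of positions of two tilings of the same region. Choose $p$ in their symmetric difference with $p_1+p_2$ minimal, say $p\in\Pi$. If $q\in\Pi'$ and $\Lambda+q$ meets $\Lambda+p$, then $q\notin\Pi$ by (i), so $q_1+q_2\ge p_1+p_2$. It follows that, for $q\in\Pi'$:
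\begin{itemize}
\item the square $\Lambda+q$ does not contain the cell $p$;
\item it contains $p+(1,0)$ only if $q-p\in\{(1,0),(1,-1)\}$;
\item it contains $p+(0,1)$ only if $q-p\in\{(0,1),(-1,1)\}$.
\end{itemize}
The last two cases cannot both occur, as they would give two distinct squares containing $p+(1,1)$. So two adjacent cells of the region lie outside all squares of the second tiling. They must both be bumps of that tiling, which is impossible.

\textbf{(iv) The region determines the remaining colours.} Consider two tilings of a region, and a side of the tile at $p$ which faces no neighbour. If it is a right or top side, its bumps in the first tiling lie outside all squares by (ii). They are thus bumps in the second tiling, and by \eqref{eq.bump} they belong to the tile at $p$. If it is a left or bottom side, its dents in the first tiling are outside the region by (i) and (ii). They are thus dents of the tile at $p$ in the second tiling. In both cases the two colours are equal.
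\end{proof}

In other words, a tiling of a region amounts to one Wang tiling in each coset of $L\Z^2$, and the region determines the supports and the boundary colours of these Wang tilings.

\subsection{Halting computations as rectangles}

Let $\mathcal M$ be a deterministic Turing machine with one two-sided tape and blank symbol $\square$. On input $k\ge0$, the tape contains the symbol $1$ on the cells $1,\ldots,k$, and the head starts on the blank cell $0$. We assume that $\mathcal M$ begins by moving right to the first blank after its input. Let $\mathrm{Halt}(\mathcal M)$ be the set of inputs on which it halts.

Let $\Sigma$ consist of the tape symbols and of the pairs formed by a state and a tape symbol. Denote by $C_t(i)\in\Sigma$ the content of the tape cell $i-t$ at time $t$. There is a map $\varphi:\Sigma^3\to\Sigma$ such that
\[C_{t+1}(i)=\varphi\big(C_t(i-2),C_t(i-1),C_t(i)\big),\]
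with the convention that a halted machine stays unchanged. We have $C_t(i)=\square$ for $i<0$. The index $i$ at which the head stands never decreases with $t$.

\begin{definition}
The Wang tile set $\mathcal W$ has one tile for each tuple $(\xi,\zeta,a,b,c)$, with $\xi\in\{\mathrm{left},\mathrm{mid},\mathrm{right}\}$, $\zeta\in\{\mathrm{bottom},\mathrm{mid},\mathrm{top}\}$ and $a,b,c\in\Sigma$, such that:
\begin{itemize}
\item if $\xi=\mathrm{left}$, then $a=b=\square$;
\item if $\zeta=\mathrm{bottom}$ and $\xi=\mathrm{left}$, then $c$ is the pair formed by the initial state and $\square$;
\item if $\zeta=\mathrm{bottom}$ and $\xi\neq\mathrm{left}$, then $c\in\{1,\square\}$ and $(b,c)\neq(\square,1)$;
\item $c$ contains a halting state if and only if $(\xi,\zeta)=(\mathrm{right},\mathrm{top})$.
\end{itemize}
A side named by $\xi$ or $\zeta$ is \textbf{outer}, and receives a colour used on no other side of any tile. The other sides are \textbf{inner}. An inner left, right, bottom or top side has colour $(\zeta,a,b)$, $(\zeta,b,c)$, $(\xi,c)$ or $(\xi,\varphi(a,b,c))$ respectively.
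\end{definition}

A \textbf{closed patch} is a Wang tiling of a finite nonempty connected set in which all unshared sides are outer.

\begin{lemma}\label{lem.patches}
A Wang tiling by $\mathcal W$ of a finite set is determined by its boundary colours. Up to translation, the closed patches are in bijection with $\mathrm{Halt}(\mathcal M)$, and the patch associated with $k$ is a rectangle of width larger than $k$.
\end{lemma}

\begin{proof}
A tile of $\mathcal W$ is determined by its left and bottom colours. The first claim follows by induction, reading the rows from bottom to top and each row from left to right.

Outer sides are never shared. In a closed patch, each maximal horizontal run of tiles therefore has constant $\zeta$, and its values of $\xi$ read $\mathrm{left},\mathrm{mid},\ldots,\mathrm{mid},\mathrm{right}$. If $\zeta\neq\mathrm{top}$, every tile of the run has a tile above it with the same $\xi$, and these tiles form a maximal run with the same ends. The same holds downwards if $\zeta\neq\mathrm{bottom}$. Hence the patch is a rectangle, say $\{0,\ldots,w\}\times\{0,\ldots,h\}$.

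The symbols $c$ of its bottom row consist of the initial head, some number $k$ of symbols $1$, and possibly some blanks. By induction on $t$, the symbol $c$ at $(i,t)$ is $C_t(i)$ for the input $k$. By the last condition in the definition, the machine is in a halting state at time $h$, with its head at index $w$. At earlier times the head is at an index at most $w$, so the same condition shows that the machine has not yet halted. Thus $k\in\mathrm{Halt}(\mathcal M)$, and $k$ determines the patch.

Conversely, let $k\in\mathrm{Halt}(\mathcal M)$. Let $h$ be the halting time and $w$ the index of the head at that time. Because of the initial sweep, $h\ge1$ and $w\ge 2k+2$. The values $C_t(i)$ for $i\le w$ and $t\le h$ then define a closed patch with input $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm.moves}]
Take two copies of $\mathcal W$, indexed by a bit. Append this bit to all inner colours, and leave the outer colours unchanged. Every tile has an inner side, so the two copies are disjoint. Let $T$ be the associated set of polyominoes.

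For $k\in\mathrm{Halt}(\mathcal M)$, the two copies of the closed patch with input $k$ give two tilings of the same region $R_k$. This region is a rectangle with bumps and dents, hence simply connected. The two tilings use disjoint subsets of $T$.

Now consider two tilings by $T$ of an arbitrary region. By Lemma \ref{lem.encoding}, in each coset of $L\Z^2$ they give two Wang tilings with the same support and boundary colours. By Lemma \ref{lem.patches}, these agree once the bits are erased. The bit is constant on each connected component of the support, and the boundary colours determine it unless the component is a closed patch. The two tilings therefore differ only by exchanging the two tilings above on some disjoint translates of regions $R_k$.

If $\mathrm{Halt}(\mathcal M)$ is empty, every region has at most one tiling, and $\G(T,\mathcal B)=\Z^T$. Otherwise some $R_k$ gives a nonzero relation, and the rank is less than $|T|$. Emptiness of $\mathrm{Halt}(\mathcal M)$ is undecidable, which proves the first claim.

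If $\mathrm{Halt}(\mathcal M)$ is finite, the regions $R_k$ form a finite list which witnesses the local move property. If it is infinite, the regions $R_k$ are arbitrarily large. Each has exactly two tilings, and these have no tile in common, so the local move property fails. Finiteness of $\mathrm{Halt}(\mathcal M)$ is $\Sigma^0_2$-complete \cite{Soare}, hence the local move property is $\Sigma^0_2$-hard. It belongs to $\Sigma^0_2$, since for a given list and a given region one can check whether the moves connect all tilings.
\end{proof}

Our results leave two questions open.

\begin{question}
Is it decidable whether every invariant of a tile set over $\Ball$ is a multiple of the area?
\end{question}

\begin{question}
Is $\G(T,\Bsc)$ computable when all the tiles of $T$ are rectangles?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDM} G.~Baumslag, E.~Dyer and C.~F.~Miller III. On the integral homology of finitely presented groups. \emph{Topology} 22 (1983).

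\bibitem{BN} D.~Beauquier and M.~Nivat. A codicity undecidable problem in the plane. \emph{Theoret. Comput. Sci.} 303 (2003).

\bibitem{Brown} K.~S.~Brown. \emph{Cohomology of Groups}. Springer, 1982.

\bibitem{CL} J.~H.~Conway and J.~C.~Lagarias. Tiling with polyominoes and combinatorial group theory. \emph{J. Combin. Theory Ser. A} 53 (1990), 183--208.

\bibitem{Golomb} S.~W.~Golomb. Tiling with sets of polyominoes. \emph{J. Combin. Theory} 9 (1970).

\bibitem{Gordon} C.~McA.~Gordon. Some embedding theorems and undecidability questions for groups. In \emph{Combinatorial and Geometric Group Theory (Edinburgh, 1993)}. Cambridge University Press, 1995.

\bibitem{Hitchman} M.~P.~Hitchman. The topology of tile invariants. arXiv:1507.02315.

\bibitem{Karpilovsky} G.~Karpilovsky. \emph{The Schur Multiplier}. Oxford University Press, 1987.

\bibitem{KK} C.~Kenyon and R.~Kenyon. Tiling a polygon with rectangles. In \emph{Proc. 33rd Symposium on Foundations of Computer Science}, 1992.

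\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{MP} C.~Moore and I.~Pak. Ribbon tile invariants from the signed area. \emph{J. Combin. Theory Ser. A} 98 (2002).

\bibitem{NN} B.~H.~Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.} 34 (1959).

\bibitem{Pak00} I.~Pak. Ribbon tile invariants. \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{Pak03} I.~Pak. Tile invariants: new horizons. \emph{Theoret. Comput. Sci.} 303 (2003).

\bibitem{Rabin} M.~O.~Rabin. Recursive unsolvability of group theoretic problems. \emph{Ann. of Math.} 67 (1958).

\bibitem{Reid} M.~Reid. Tile homotopy groups. \emph{Enseign. Math.} 49 (2003).

\bibitem{Sheffield} S.~Sheffield. Ribbon tilings and multidimensional height functions. \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{Soare} R.~I.~Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

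\bibitem{Thurston} W.~P.~Thurston. Conway's tiling groups. \emph{Amer. Math. Monthly} 97 (1990).

\bibitem{Yang} J.~Yang. Rectangular tileability and complementary tileability are undecidable. \emph{European J. Combin.} 41 (2014). arXiv:1212.3380.

\end{thebibliography}

\end{document}
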